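\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,ytableau,enumitem}
\ytableausetup{mathmode, boxsize=1.2em, centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\SG}{\mathfrak S}
\newcommand{\SPCTsa}{\mathrm{SPCT}^\sigma(\alpha)}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\bfS}{\mathbf S}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bfSsa}{\bfS^\sigma_\alpha}
\newcommand{\bfSsaE}{\bfS^\sigma_{\alpha,E}}
\newcommand{\bfSsaC}{\bfS^\sigma_{\alpha,C}}
\newcommand{\calP}{\mathcal P}
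\newcommand{\calS}{\mathcal S}

\title[Short proofs for permuted composition tableau modules]
{Short proofs of the structure theorems for the $0$-Hecke modules
of permuted composition tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Choi, Kim, Nam, and Oh on the
$H_n(0)$-module $\bfSsa$ spanned by standard permuted composition tableaux.
First, we prove their indecomposability theorem by exhibiting, in each
summand, a chain of subspaces cut out by explicit elements of $H_n(0)$.
We also decide when there is only one summand, by an argument on pairs of rows.
Second, we derive the quasisymmetric Schur expansion of the characteristic
of $\bfSsa$ from one commutation relation.
Finally, we obtain the projective cover of the canonical submodule by
computing its top.
\end{abstract}

\maketitle

\section{Introduction}

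The $0$-Hecke algebra $H_n(0)$ is the Hecke algebra of the symmetric group
$\SG_n$ at $q=0$. Its simple modules and projective indecomposable modules
were determined by Norton~\cite{Norton}. The quasisymmetric characteristic
$\ch$ of~\cite{DKLT} matches the simple modules with the fundamental
quasisymmetric functions, and this has led to the construction of modules
for other families of quasisymmetric functions.

For the quasisymmetric Schur functions $\calS_\alpha$ of~\cite{HLMW}, such
modules were found by Tewari and van Willigenburg~\cite{TW15}.
In~\cite{TW19} they extended the construction to modules $\bfSsa$ indexed
by a composition $\alpha$ and a permutation $\sigma$. Grouping the tableaux
in the basis into classes $E$, according to the relative order of the
entries in each column, they obtained a decomposition
\[
\bfSsa=\bigoplus_E\bfSsaE .
\]
K\"onig~\cite{Konig} proved that the summands are indecomposable when
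$\sigma=\id$. Choi, Kim, Nam, and Oh~\cite{CKNO} extended this to every
$\sigma$, and showed that $\bfSsa$ itself is indecomposable exactly when
$\alpha$ is \emph{$\sigma$-simple}. We regard these two statements together
as the main theorem of~\cite{CKNO}.

The proof of the first statement in~\cite{CKNO} adapts K\"onig's proof and
its thirteen auxiliary statements. These include the identification of $E$
with a weak Bruhat interval, a rank inequality, and a description of the
letters occurring in certain reduced words. The proof of the second
statement is an induction on $n$ based on a theory of removable nodes.
Weak Bruhat interval modules have since been studied in
general~\cite{JKLO,BS}. The indecomposability criterion of Bardwell and
Searles~\cite{BS} concerns submodules and quotients of a projective
indecomposable module. We know of no earlier proof covering all the
$\bfSsaE$ other than the one in~\cite{Konig,CKNO}.

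Our first and principal aim is a short, complete proof of the main theorem
(Theorems~\ref{thm: summands} and~\ref{thm: classification}). Let $\tau_0$
be the source tableau of $E$, and let $E_d$ consist of the tableaux in $E$
that agree with $\tau_0$ on all entries greater than $d$. We show that
$\C E_{d-1}$ is the kernel of a single element of $H_n(0)$ on $\C E_d$.
Every endomorphism therefore preserves the chain
\[
\bfSsaE=\C E_n\supseteq\C E_{n-1}\supseteq\cdots\supseteq\C E_0=\C\tau_0,
\]
and so is a scalar. The idea of testing the largest misplaced entry $d$
with a product $\pi_{a-1}\cdots\pi_d$ is K\"onig's. What is new is that the
chain, together with one observation on source tableaux
(Lemma~\ref{lem: return}), makes the weak Bruhat order, ranks, and reduced
words unnecessary. For the classification, we replace the induction by the
choice of an extremal pair of rows.

Our second aim is to reprove the characteristic relations of~\cite{CKNO}
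and the resulting expansion of $\ch([\bfSsa])$ (Theorem~\ref{thm: ch}).
They follow from the fact that adding a box commutes with sorting two
adjacent parts.

Our last aim is to reprove that the canonical submodule is a quotient of a
projective indecomposable module (Theorem~\ref{thm: cover}).
In~\cite{CKNO} this is done with an explicit map on ribbon tableaux, a
method used in~\cite{CKNO2} to find the projective covers of all the
summands. For the canonical submodule it is enough to determine the simple
quotients.

Section~\ref{sec: prelim} contains the definitions and the standard facts
that we use. Sections~\ref{sec: indec}, \ref{sec: ch}, and~\ref{sec: cover}
treat the three aims in turn, and Appendix~\ref{sec: comparison} compares
our argument with K\"onig's. No result of~\cite{Konig} or~\cite{CKNO} is
assumed. In Section~\ref{sec: indec}, the only outside input is that
$\bfSsa$ is a module.

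\section{Preliminaries}\label{sec: prelim}

Throughout, $n$ is a positive integer and $[n]=\{1,\ldots,n\}$.

\subsection{Compositions and diagrams}
Let $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ be a composition of $n$, that
is, a list of positive integers with sum $n$, and let $\sigma\in\SG_\ell$.
Put
\[
\set(\alpha)=\{\alpha_1+\cdots+\alpha_r\mid 1\le r<\ell\},\qquad
\alpha\cdot\sigma=(\alpha_{\sigma(1)},\ldots,\alpha_{\sigma(\ell)}).
\]
The \emph{diagram} of $\alpha$ consists of the boxes $(r,k)$ with
$r\in[\ell]$ and $k\in[\alpha_r]$. The row index $r$ increases downwards
and the column index $k$ increases to the right.

\subsection{The $0$-Hecke algebra and its modules}
The $\C$-algebra $H_n(0)$ has generators $\pi_1,\ldots,\pi_{n-1}$, subject
to $\pi_i^2=\pi_i$ and the braid relations of the transpositions
$s_i=(i,i+1)$. If $s_{i_1}\cdots s_{i_p}$ is a reduced expression for
$\rho$, we write $\pi_\rho=\pi_{i_1}\cdots\pi_{i_p}$.

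The following facts are needed only in Sections~\ref{sec: ch}
and~\ref{sec: cover}. By~\cite{Norton}, the simple modules are the
one-dimensional modules $\bfF_I$ for $I\subseteq[n-1]$, on which $\pi_i$
acts by $0$ if $i\in I$ and by $1$ otherwise. We denote by $\calP_I$ the
projective indecomposable module whose top (the quotient by the radical) is
$\bfF_I$. For a finite-dimensional module $M$, the \emph{quasisymmetric
characteristic} $\ch([M])$ is the sum of the fundamental quasisymmetric
functions $F_I$ over the composition factors $\bfF_I$ of $M$, counted with
multiplicity.

\subsection{Standard permuted composition tableaux}

\begin{definition}[\cite{TW19}]
A \emph{standard permuted composition tableau} of shape $\alpha$ and type
$\sigma$ is a bijection $\tau$ from the diagram of $\alpha$ to $[n]$ with
the following properties.
\begin{enumerate}[label={\rm (T\arabic*)}]
\item $\tau(r,1)<\tau(s,1)$ if and only if $\sigma(r)<\sigma(s)$.
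\item Each row decreases from left to right.
\item If $r<s$ and $\tau(r,k)>\tau(s,k+1)$, then $(r,k+1)$ is a box and
$\tau(r,k+1)>\tau(s,k+1)$.
\end{enumerate}
\end{definition}

We call these simply \emph{tableaux}, and they form the set $\SPCTsa$.
Let $c_\tau(i)$ be the column of the entry $i$ in $\tau$. We call
$i\in[n-1]$ a \emph{descent} if $c_\tau(i)\le c_\tau(i+1)$, and write
$\Des(\tau)$ for the set of descents. An entry $i$ \emph{attacks} a larger
entry $j$ if they are in the same column, or if $i$ is at $(r,k)$ and $j$
is at $(s,k+1)$ with $r<s$. Permutations act on fillings by permuting the
entries. By~\cite[Theorem~3.1]{TW19}, the rule
\begin{equation}\label{eq: action}
\pi_i\tau=\begin{cases}
\tau&\text{if $i\notin\Des(\tau)$,}\\
0&\text{if $i\in\Des(\tau)$ and $i$ attacks $i+1$,}\\
s_i\tau&\text{otherwise}
\end{cases}
\end{equation}
makes the $\C$-span of $\SPCTsa$ into an $H_n(0)$-module $\bfSsa$.

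Suppose that $d<a$ and that $d+1,\ldots,a$ all lie weakly right of $d$ in
$\tau$. Then
\begin{equation}\label{eq: slide}
\pi_{a-1}\cdots\pi_d\,\tau=\begin{cases}
0&\text{if $d$ attacks one of $d+1,\ldots,a$,}\\
s_{a-1}\cdots s_d\,\tau&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, if the result is still nonzero when $\pi_j$ is about to be applied,
then $j$ is in the original box of $d$ and $j+1$ has not yet moved.

Two tableaux in $\SPCTsa$ are in the same \emph{class} if the entries of
each column have the same relative order in both. By~\eqref{eq: action},
the span $\bfSsaE=\C E$ of a class $E$ is a submodule, and $\bfSsa$ is the
direct sum of these submodules. A tableau $\tau$ is a \emph{source tableau}
if $i+1$ is the left neighbor of $i$ for each
$i\in[n-1]\setminus\Des(\tau)$.

\section{Indecomposability of $\bfSsaE$ and $\bfSsa$}\label{sec: indec}

\subsection{The summands}\label{subsec: summands}
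Fix a class $E$. Given a source tableau $\tau_0\in E$ and $d\in[n]$, let
$d^+$ be the smallest entry greater than $d$ that lies weakly left of $d$
in $\tau_0$, if there is one. For $0\le d\le n$, put
\[
E_d=\{\tau\in E\mid \tau^{-1}(j)=\tau_0^{-1}(j)\text{ for all }j>d\}.
\]

\begin{lemma}\label{lem: return}
If $d^+$ exists, then in $\tau_0$ either $d^+=d+1$ is the left neighbor of
$d$, or $d^+$ is in the column of $d$.
\end{lemma}

\begin{proof}
The entry $d^+-1$ is either $d$ or strictly right of $d$. Suppose that
$d^+$ is strictly left of $d$. Then $d^+-1$ is not a descent, so $d^+$ is
its left neighbor. Hence $d^+-1$ is weakly left of $d$, and must be $d$.
\end{proof}

Part (b) of the next lemma is due to Tewari and van
Willigenburg~\cite{TW15,TW19}. We include a proof.

\begin{lemma}\label{lem: source}\hfill
\begin{enumerate}[label={\rm (\alph*)}]
\item Let $\tau_0\in E$ be a source tableau and
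$\tau\in E_d\setminus E_{d-1}$. Put $x=\tau_0^{-1}(d)$ and
$y=\tau^{-1}(d)$. Then $\tau(x)<d$, $\tau_0(y)<d$, and $y$ is strictly left
of $x$.
\item The class $E$ contains exactly one source tableau, and this tableau
generates $\bfSsaE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entries $1,\ldots,d$ fill the same set of boxes in $\tau$ and
$\tau_0$, and $x\ne y$. This gives the two inequalities. Put
$e=\tau_0(y)$. If $x$ were weakly left of $y$, then $e^+$ would exist and
be at most $d$, so the box $z=\tau_0^{-1}(e^+)$ would satisfy
$\tau(z)\le d$. But $z$ shares a row or a column with $y$ by
Lemma~\ref{lem: return}, so $\tau_0(z)>\tau_0(y)$ implies
$\tau(z)>\tau(y)=d$, a contradiction.

(b) Suppose that $E$ has two source tableaux, and let $d$ be the largest
entry that they place differently. By (a), each of the two positions of $d$
is strictly left of the other, which is absurd.

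Now let $\tau\in E$ be a tableau that is not a source. Then some $i+1$ is
strictly left of $i$ and in a different row. Exchanging $i$ and $i+1$
preserves the order within all rows and columns. It creates no new instance
of the hypothesis of (T3), because the left one of the two entries
decreases. Hence $s_i\tau\in E$, and $i$ is a descent of $s_i\tau$. If $i$
attacked $i+1$ in $s_i\tau$, we would have $\tau(r,k)=i+1$ and
$\tau(s,k+1)=i$ with $r<s$, and (T2) and (T3) would give
$i+1>\tau(r,k+1)>i$. Thus $\tau=\pi_i(s_i\tau)$.

Passing from $\tau$ to $s_i\tau$ increases
$N(\tau):=\sum_j j\,c_\tau(j)$. Repeating this step therefore leads to a
source tableau $\tau_0\in E$ with $\tau\in H_n(0)\tau_0$.
\end{proof}

From now on, $\tau_0$ is the source tableau of $E$.

\begin{proposition}\label{prop: kernel}
For each $d\in[n]$, there is $h_d\in H_n(0)$ such that
\[
\C E_{d-1}=\{v\in\C E_d\mid h_dv=0\}.
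\]
\end{proposition}

\begin{proof}
Let $x=(r,k)$ be the box of $d$ in $\tau_0$. If $k=1$, then $E_d=E_{d-1}$
by Lemma~\ref{lem: source}(a), and we take $h_d=0$. Otherwise $x$ has a
left neighbor, so $a=d^+$ exists. Lemma~\ref{lem: return} leaves two cases.
\smallskip

{\it Case 1: $a=d+1$ is at $(r,k-1)$.}
Take $h_d=1-\pi_d$. By Lemma~\ref{lem: source}(a), a tableau in $E_d$
belongs to $E_{d-1}$ exactly when $d$ is not one of its descents.
By~\eqref{eq: action}, the tableaux in which $d$ is not a descent are fixed
by $\pi_d$ and span its image. Hence they span the kernel of $1-\pi_d$, and
the assertion follows.
\smallskip

{\it Case 2: $a$ is at $(t,k)$ for some $t\ne r$.}
Take $h_d=\pi_{a-1}\cdots\pi_d$. In every tableau of $E_d$, the entry $d$
is weakly left of column $k$, the entries $d+1,\ldots,a-1$ are strictly
right of column $k$, and $a$ is in column $k$. So~\eqref{eq: slide} applies
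to all of $E_d$, and it shows that $h_d$ kills $E_{d-1}$.

Let $\tau\in E_d\setminus E_{d-1}$. We claim that $d$ attacks none of
$d+1,\ldots,a$ in $\tau$. Its box $y$ is strictly left of column $k$, so
the only possible attack is on $a$, with $y=(s,k-1)$ and $s<t$. For
$y=(s,k-1)$, however, we have $t<r\le s$:
\begin{itemize}
\item By the minimality of $a$, we have
$\tau_0(r,k-1)>\tau_0(t,k)>\tau_0(r,k)$. So (T3) forces $t<r$.
\item Suppose that $s<r$. Since $\tau(y)=d>\tau(x)$, condition (T3) shows
that $(s,k)$ is a box with $\tau(s,k)>\tau(x)$. As $\tau$ and $\tau_0$ are
in the same class, $\tau_0(y)>\tau_0(s,k)>\tau_0(x)=d$. This contradicts
Lemma~\ref{lem: source}(a).
\end{itemize}
This proves the claim. Thus $h_d$ acts on $E_d\setminus E_{d-1}$ as the
fixed permutation $s_{a-1}\cdots s_d$, sending distinct tableaux to
distinct tableaux. Its kernel on $\C E_d$ is therefore $\C E_{d-1}$.
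\end{proof}

\begin{theorem}[{\cite[Theorem~3.1]{CKNO}}]\label{thm: summands}
For all $\alpha$ and $\sigma$ and every class $E\subseteq\SPCTsa$, each
endomorphism of the $H_n(0)$-module $\bfSsaE$ is a scalar. In particular,
$\bfSsaE$ is indecomposable.
\end{theorem}

\begin{proof}
An endomorphism commutes with every $h_d$. By
Proposition~\ref{prop: kernel}, if it preserves $\C E_d$, then it preserves
$\C E_{d-1}$. Since $E_n=E$ and $E_0=\{\tau_0\}$, it sends the generator
$\tau_0$ to a multiple of itself.
\end{proof}

\begin{example}
Consider the class, used as an example in~\cite{Konig}, with source tableau
\[
\tau_0=\begin{ytableau}1\\6&5&4&3\\8&7&2\end{ytableau}\ .
\]
The sets $E=E_4$, $E_3$, $E_2$, $E_1$ have $8$, $6$, $2$, $1$ elements, and
$h_4=1-\pi_4$, $h_3=1-\pi_3$, $h_2=\pi_3\pi_2$. At the last step
$E_2=\{\tau_0,s_1\tau_0\}$, with $h_2\tau_0=0$ and
$h_2(s_1\tau_0)=s_3s_2s_1\tau_0$.
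\end{example}

\subsection{The classification}\label{subsec: classification}
It remains to decide when there is exactly one class.

\begin{definition}[\cite{CKNO}]
The composition $\alpha$ is \emph{compatible} with $\sigma$ if $i<j$ and
$\sigma(i)>\sigma(j)$ imply $\alpha_i\ge\alpha_j$. A \emph{PACD pair} is a
pair $(i,j)$ with $i<j$, $\sigma(i)<\sigma(j)$, and
$\alpha_i\ge\alpha_j\ge2$. We call $\alpha$ \emph{$\sigma$-simple} if it is
compatible with $\sigma$ and, for each PACD pair $(i,j)$, some $p$ with
$\sigma(i)<\sigma(p)<\sigma(j)$ satisfies
\begin{enumerate}[label={\rm (C\arabic*)}]
\item $i<p<j$ and $\alpha_p=\alpha_j-1$, or
\item $p>j$ and $\alpha_p=\alpha_j$.
\end{enumerate}
\end{definition}

We call such a $p$ a \emph{witness} for $(i,j)$. The following consequence
of (T3) is well known.

\begin{lemma}\label{lem: rows}
Let $\tau\in\SPCTsa$. If $r<s$ and $\tau(r,k)>\tau(s,k)$, then
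$\alpha_r\ge\alpha_s$ and $\tau(r,m)>\tau(s,m)$ for $k\le m\le\alpha_s$.
\end{lemma}

\begin{proof}
If $k<\alpha_s$, then $\tau(r,k)>\tau(s,k+1)$, so $(r,k+1)$ is a box and
$\tau(r,k+1)>\tau(s,k+1)$. Now iterate.
\end{proof}

Taking $k=1$, we see that $\SPCTsa$ is empty unless $\alpha$ is compatible
with $\sigma$ (cf.~\cite{HMR}). In the compatible case, let $\tau_C$ be the
filling by $[n]$ with decreasing rows in which all entries of row $r$ are
smaller than all entries of row $s$ whenever $\sigma(r)<\sigma(s)$. It is a
tableau, since the hypothesis of (T3) gives $\sigma(r)>\sigma(s)$ and hence
$\alpha_r\ge\alpha_s$. Its class $C$ is the \emph{canonical class}.

\begin{theorem}[{\cite[Theorems~3.1 and~3.12]{CKNO}}]
\label{thm: classification}
The following are equivalent.
\begin{enumerate}[label={\rm (\alph*)}]
\item $\bfSsa$ is indecomposable.
\item $\bfSsa$ is generated by a single tableau.
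\item $\SPCTsa$ contains exactly one source tableau.
\item $\alpha$ is $\sigma$-simple.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\alpha$ is not compatible with $\sigma$, then $\bfSsa=0$ and all four
statements fail. So assume that it is compatible. By
Lemma~\ref{lem: source}(b) and Theorem~\ref{thm: summands}, each of
(a)--(c) says that $\SPCTsa=C$. Call $(i,j)$ an \emph{inverted pair} of
$\tau$ if $\sigma(i)<\sigma(j)$ but $\tau(i,k)>\tau(j,k)$ for some $k$.
A tableau lies outside $C$ exactly when it has an inverted pair. We must
therefore show that such a tableau exists if and only if some PACD pair has
no witness.

Suppose that $\tau$ has an inverted pair. Choose one, $(i,j)$, with
$\sigma(j)-\sigma(i)$ minimal, and put $m=\alpha_j$. By (T1), $m\ge2$.
Lemma~\ref{lem: rows} applied to the first column rules out $j<i$. So
$i<j$, and the same lemma gives $\alpha_i\ge m$ and $\tau(i,m)>\tau(j,m)$.
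In particular, $(i,j)$ is a PACD pair. Suppose that it has a witness $p$.
By minimality, neither $(i,p)$ nor $(p,j)$ is inverted. Under (C1),
\[
\tau(p,m-1)>\tau(i,m-1)>\tau(i,m)>\tau(j,m),
\]
which violates (T3) because $(p,m)$ is not a box. Under (C2),
$\tau(i,m)<\tau(p,m)<\tau(j,m)$, again a contradiction.

Conversely, let $(i,j)$ be a PACD pair with no witness, and put
$m=\alpha_j$. In $\tau_C$, lower the entry at $(j,m)$ to
$b=\tau_C(i,m)-\frac12$. (A similar modification of $\tau_C$ is used
in~\cite{CKNO}.) The new filling has $(i,j)$ as an inverted pair. It
satisfies (T1) and (T2), because $(j,m)$ ends its row and $m\ge2$.
Condition (T3) can be harmed only when $(j,m)$ is one of its two right-hand
boxes, so there are two cases to check.
\smallskip

{\it Case 1: $p<j$ and $\tau_C(p,m-1)>b$.}
Then $\sigma(p)\ge\sigma(i)$. If $\alpha_p=m-1$, then
$\alpha_p<\alpha_j\le\alpha_i$, and compatibility gives
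$\sigma(p)<\sigma(j)$ and $i<p$. This would make $p$ a witness by (C1).
So $(p,m)$ is a box, and $\tau_C(p,m)\ge\tau_C(i,m)>b$, as required.
\smallskip

{\it Case 2: $p>j$ and $\tau_C(j,m-1)>\tau_C(p,m)$.}
Then $\sigma(p)<\sigma(j)$, so $\alpha_p=m$ by compatibility. Thus (C2)
holds. Since $p$ is not a witness, $\sigma(p)<\sigma(i)$. Hence
$b>\tau_C(p,m)$, as required.
\smallskip

Relabeling the entries by $1,\ldots,n$ in increasing order now gives a
tableau outside $C$.
\end{proof}

\section{The characteristic of $\bfSsa$ and its quasi-Schur expansion}
\label{sec: ch}

In the third case of~\eqref{eq: action} we have $N(s_i\tau)<N(\tau)$.
Listing the tableaux by increasing $N$ thus produces a composition series,
and
\begin{equation}\label{eq: ch}
\ch([\bfSsa])=\sum_{\tau\in\SPCTsa}F_{\Des(\tau)}.
\end{equation}
For $\sigma=\id$, this sum is the quasisymmetric Schur function
$\calS_\alpha$~\cite{HLMW,TW15}.

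We use two kinds of operators on $\Z^\ell$. First, $\gamma\bullet\pi_i$ is
obtained from $\gamma$ by sorting $\gamma_i,\gamma_{i+1}$ into weakly
decreasing order. This is the usual right action of $H_\ell(0)$ by bubble
sorting. Second, for $k\ge1$, the operator $u_k$ finds the largest
coordinate less than $k$ and replaces its first occurrence by $k$. It does
nothing if there is no such coordinate.

\begin{lemma}\label{lem: commute}
We have $u_k(\gamma\bullet\pi_i)=u_k(\gamma)\bullet\pi_i$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ has a coordinate less than $k$. Let $p$ be the
largest one. If the first $p$ is in neither position $i$ nor position
$i+1$, the two operators act on disjoint coordinates. Otherwise these
positions hold, in some order, $p$ and a value $q$ with $q\le p$ or
$q\ge k$. Both sides replace them by $(k,q)$ if $q\le p$, and by $(q,k)$ if
$q\ge k$.
\end{proof}

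Let $W$ be the set of words $w=w_nw_{n-1}\cdots w_1$ in positive integers
that have exactly $\ell$ ones and in which, for each $k\ge2$, no prefix has
more letters $k$ than letters $k-1$. Put
$\gamma^\sigma=(\sigma(1)-\ell,\ldots,\sigma(\ell)-\ell)$. The next lemma
recasts the column-preserving bijection of~\cite[Theorem~2.4]{TW19} in
terms of the chains of compositions of~\cite[Proposition~2.11]{BLW}.

\begin{lemma}\label{lem: words}
The map $\tau\mapsto c_\tau(n)\cdots c_\tau(1)$ is a bijection from the
tableaux of size $n$ and type $\sigma$, of all shapes, onto $W$. The
tableau corresponding to $w$ has shape
\[
\sh_\sigma(w):=u_{w_1}u_{w_2}\cdots u_{w_n}(\gamma^\sigma).
\]
\end{lemma}

\begin{proof}
A filling with decreasing rows is built by appending $n,n-1,\ldots,1$ in
turn to $\ell$ initially empty rows. Condition (T1) says that an entry in
column $1$ goes to the empty row $r$ with $\sigma(r)$ largest. Condition
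(T3) says that an entry in column $k\ge2$ goes to the topmost row of
current length $k-1$. So the word determines the tableau. A row of length
$k-1$ is available exactly when more letters $k-1$ than $k$ have been read,
so the words that occur are those in $W$.

Record each stage by the vector whose $r$th coordinate is the length of row
$r$ if that row is nonempty, and $\sigma(r)-\ell\le0$ otherwise. This
vector starts at $\gamma^\sigma$, and the letter $k$ acts on it by $u_k$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.7 and Corollary~4.8]{CKNO}}]\label{thm: ch}
If $\sigma(i)>\sigma(i+1)$, that is, if $\sigma s_i$ is shorter than
$\sigma$, then
\[
\ch([\bfSsa])=\sum_{\beta\bullet\pi_i=\alpha}\ch([\bfS^{\sigma s_i}_\beta]).
\]
Moreover, for every $\sigma\in\SG_\ell$,
\[
\ch([\bfSsa])=\sum_{\beta\bullet\pi_\sigma=\alpha}\calS_\beta .
\]
\end{theorem}

\begin{proof}
If $\sigma(i)>\sigma(i+1)$, then
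$\gamma^\sigma=\gamma^{\sigma s_i}\bullet\pi_i$. So
Lemma~\ref{lem: commute} gives
$\sh_\sigma(w)=\sh_{\sigma s_i}(w)\bullet\pi_i$ for all $w\in W$. By
iteration, $\sh_\sigma(w)=\sh_{\id}(w)\bullet\pi_\sigma$ for every
$\sigma$. The descent set of a tableau depends only on its word, so both
identities follow from~\eqref{eq: ch} and Lemma~\ref{lem: words}.
\end{proof}

If $\alpha$ is a partition and $\sigma$ is the longest element, the last
sum runs over all rearrangements $\beta$ of $\alpha$, and so equals the
Schur function $s_\alpha$ by~\cite{HLMW}.

\section{The projective cover of $\bfSsaC$}\label{sec: cover}

Assume that $\alpha$ is compatible with $\sigma$, and put
$I=\set(\alpha\cdot\sigma^{-1})$. The entries in the first column of
$\tau_C$ form the set $I\cup\{n\}$, and every other entry $i$ has $i+1$ as
its left neighbor. Hence $\tau_C$ is a source tableau with
$\Des(\tau_C)=I$. By Lemma~\ref{lem: source}(b), it generates the
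\emph{canonical submodule} $\bfSsaC$.

\begin{theorem}[{\cite[Theorem~5.5]{CKNO}}]\label{thm: cover}
The module $\bfSsaC$ is a quotient of
$\calP_{\set(\alpha\cdot\sigma^{-1})}$, which is its projective cover.
If $\alpha$ is a partition and $\sigma$ is the longest element, then
$\bfSsa$ is a quotient of $\calP_{\set(\alpha_\ell,\ldots,\alpha_1)}$.
\end{theorem}

\begin{proof}
Let $f:\bfSsaC\to\bfF_J$ be a nonzero homomorphism. It is determined by
$f(\tau_C)$, which is nonzero. For $i\notin I$ we have
$\pi_i\tau_C=\tau_C$, so $\pi_i$ acts on $\bfF_J$ by $1$. For $d\in I$, let
$a$ be the next element of $I\cup\{n\}$. Both $d$ and $a$ are in the first
column, so $\pi_{a-1}\cdots\pi_d\,\tau_C=0$ by~\eqref{eq: slide}. Since
$\pi_{d+1},\ldots,\pi_{a-1}$ act on $\bfF_J$ by $1$, the generator $\pi_d$
must act by $0$. Thus $J=I$, and $f$ is unique up to a scalar.

It follows that the top of $\bfSsaC$ is $\bfF_I$. The surjection
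$\calP_I\to\bfF_I$ lifts to a map $\calP_I\to\bfSsaC$ that induces an
isomorphism on tops. By Nakayama's lemma this map is surjective, and it is
a projective cover. For the longest element there are no PACD pairs, so the
last assertion follows from Theorem~\ref{thm: classification}.
\end{proof}

\appendix
\section{Comparison with K\"onig's proof}\label{sec: comparison}

We number the statements of~\cite{Konig} as in the roadmap
of~\cite[Appendix~A]{CKNO}.

From~\cite{Konig} we retain the plan of showing that endomorphisms are
scalars, the largest misplaced entry $d$, and the products
in~\eqref{eq: slide}. The two cases of Proposition~\ref{prop: kernel} do
the work of K\"onig's Lemmas~4.1, 4.3, 4.4, 4.5, 4.7, and~4.9. The use of
the generators that fix $\tau_0$, as in Case~1, goes back
to~\cite{BBSSZ,TW15}.

Two changes remove the rest. First, the earlier proof chooses $a$ through
the attacking relation, and compares $\tau$ with $\tau_0$ by studying the
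reduced words that lead from one to the other. This requires the weak
Bruhat interval structure of $E$ (Theorem~2.23) and control of the letters
in those words. For the latter, \cite{Konig} uses a dominance preorder on
chains of compositions (Proposition~3.8), and~\cite{CKNO} supplies a
substitute valid for all $\sigma$. Here $d^+$ is defined by columns alone,
and Lemma~\ref{lem: return} compares $\tau$ with $\tau_0$ directly. It also
gives the uniqueness of the source tableau, which both papers quote.

Second, the earlier proof uses the rank function of $E$ (Corollary~2.24) to
exclude cancellation when an operator is applied to a linear combination of
tableaux. Here we descend through the spaces $\C E_d$ one at a time. On
$E_d$, the product $\pi_{a-1}\cdots\pi_d$ acts by one and the same
permutation on every tableau that it does not kill, so no cancellation can
occur.

\end{document}
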